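\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Geo}{\mathrm{Geom}}
\newcommand{\Bu}{\mathsf{B}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\title[Curve separation with bounded error]{Curve separation with bounded error in supercritical half-space last passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Half-space geometric last passage percolation with boundary parameter $c>1$ gives rise to an ensemble of curves whose top member detaches from the others. Dimitrov and Zhou proved a Brownian limit for the top curve and an Airy limit for the rest. We strengthen these limit theorems to a coupling, valid for all system sizes at once. In every cone inside the region of separation, the top curve eventually equals a stationary field of random walks minus a $\Geo(c^{-2})$ random constant, and the $(i+1)$-st curve stays within a bounded distance of the $i$-th curve of the subcritical model with parameter $1/c$. The errors obey exponential tail bounds that remain effective as $c\downarrow1$. We deduce that the Brownian and Airy limits hold jointly, are independent, and persist up to the critical windows of width $N^{-1/3}$. We also find the space-time limits of the first two curves.
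\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{S1}

\subsection{Half-space geometric last passage percolation}\label{S1.1}
Fix $q\in(0,1)$, and let $\Geo(\alpha)$ be the law giving mass $(1-\alpha)\alpha^j$ to $j\in\ZZ_{\ge0}$. For $c\in[0,q^{-1})$, a \emph{half-space array with parameter $c$} is a symmetric array $W=(w_{i,j}:i,j\ge1)$ whose entries with $i\le j$ are independent, with law $\Geo(q^2)$ if $i<j$ and $\Geo(cq)$ if $i=j$.

The weight $W(\pi)$ of an up-right path $\pi$ is the sum of the entries on it. For $k\le\min(m,n)$ put
\begin{equation}\label{E.G}
G_k(m,n)=\max\,[W(\pi_1)+\dots+W(\pi_k)],
\end{equation}
where the paths are disjoint and $\pi_a$ joins $(1,k+1-a)$ to $(m,n+1-a)$. For larger $k$ put $G_k=G_{\min(m,n)}$. We study the curves $m\mapsto\lambda_k(m,n)$, where
\[
\lambda_k(m,n)=G_k(m,n)-G_{k-1}(m,n),\qquad G_0=0,
\]
and $\lambda_k(m,n)=0$ if $\min(m,n)\le0$. Since $\lambda_k(m,n)=\lambda_k(n,m)$, we usually take $m\le n$.

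Baik and Rains \cite{BR01} located a phase transition at $c=1$. The supercritical phase $c>1$ is described in terms of
\[
\kappa_0=\Big(\frac{1-qc}{c-q}\Big)^2,\qquad g(m,n)=\frac{qc\,m}{1-qc}+\frac{q\,n}{c-q},\qquad h(\kappa)=\frac{q(q+2\sqrt\kappa+q\kappa)}{1-q^2}.
\]
For fixed $c>1$, Dimitrov and Zhou \cite[Theorems 1.2 and 1.8]{DZ25} proved two limit theorems on the open interval $m/N\in(\kappa_0,1)$. The curve $\lambda_1(m,N)$ follows $g(m,N)$ with Brownian fluctuations of order $N^{1/2}$. The other curves follow $Nh(m/N)$, and near a fixed value of $m/N$ their fluctuations, of order $N^{1/3}$, converge to the Airy line ensemble.

Das, Dimitrov and Yang \cite{DDY26} then proved a Brownian limit for $m/N\in[1,\kappa_0^{-1})$, and showed that just to the right of the diagonal the lower curves converge to the pinned half-space Airy line ensemble of \cite{DSY26}. They predicted an Airy limit for $m/N\in(1,\kappa_0^{-1})$. The top curve does not separate when $m/N$ is within $O(N^{-1/3})$ of $\kappa_0$, by work of Zhou \cite{Z25}, or when $c$ is within $O(N^{-1/3})$ of $1$, by work of Dimitrov and Yang \cite{DY25}.

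The separation theorems of \cite{DZ25,DDY26} concern a fixed $c$, a single row $n=N$ and one side of the diagonal. They treat the top and bottom curves separately, and they determine them up to errors $o(N^{1/2})$ and $o(N^{1/3})$, respectively. Here we describe the curves jointly, in both variables $m$ and $n$, up to an error of order one.

\subsection{Main results}\label{S1.2}
Our coupling is built by adding one row and one column to the array.

\begin{definition}\label{D.Coupling}
Let $W$ be a half-space array with parameter $c\in(1,q^{-1})$. Extend it to a symmetric array $W^*$ on $\ZZ_{\ge0}^2$ by setting $w_{0,0}=0$ and letting $w_{0,j}=w_{j,0}$, $j\ge1$, be i.i.d.\ $\Geo(q/c)$ and independent of $W$. Let $S(m,n)$ be the largest $W^*$-weight of a path from $(0,0)$ to $(m,n)$. Define $\hat W$ by
\[
\hat w_{i,j}=\min\{S(i-1,j),S(i,j-1)\}-S(i-1,j-1),\qquad i,j\ge1,
\]
and let $\hat\lambda_1,\hat\lambda_2,\dots$ be its curves. Set
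\[
\Delta_1=S-\lambda_1,\qquad \Delta_{i+1}=\hat\lambda_i-\lambda_{i+1}\quad(i\ge1).
\]
Finally, for $\delta\in(0,1-\kappa_0]$ let
\[
\mathcal R_\delta=\big\{(m,n)\in\ZZ_{\ge1}^2:\ (\kappa_0+\delta\,\mathbf 1\{n>\delta^{-3}\})\,n\le m\le n\big\}.
\]
\end{definition}

Our main theorem says that the $\Delta_i$ are bounded on the infinite region $\mathcal R_\delta$. Its three parts are proved in Sections \ref{S2.3}, \ref{S5.2} and \ref{S5.1}, respectively.

\begin{theorem}\label{T.Main}
Fix $\bar c\in(1,q^{-1})$ and $k\in\mathbb N$. There are $C,b>0$, depending only on $q,\bar c,k$, such that the following hold for all $c\in(1,\bar c]$.
\begin{enumerate}
\item[(a)] $\hat W$ is a half-space array with parameter $1/c$. For each $N$, the increments $S(m,N)-S(m-1,N)$, $1\le m\le N$, are i.i.d.\ $\Geo(cq)$ and independent of $(\hat w_{i,j}:i,j\le N)$. Moreover, $\Delta_i(m,n)\ge0$ for all $i,m,n$.
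\item[(b)] For all $\delta\in(0,1-\kappa_0]$ and $x\ge0$,
\[
\PP\Big(\sup_{(m,n)\in\mathcal R_\delta}\ \sum_{i=1}^k\Delta_i(m,n)\ge \frac x\delta\Big)\le Ce^{-bx}.
\]
\item[(c)] If $n\ge1$ and $\kappa_0n\le m\le n$, then $\Delta_1$ is constant on $[m,n]^2$ with probability at least $1-\exp(-b(m-\kappa_0n)^3/n^2)$. There is a random variable $D\sim\Geo(c^{-2})$ such that, almost surely, $\Delta_1(n,n)\uparrow D$ and $\Delta_1=D$ at all but finitely many points of each $\mathcal R_\delta$.
\end{enumerate}
\end{theorem}

\begin{remark}
We have $1-\kappa_0=(c^2-1)(1-q^2)/(c-q)^2$. Taking $\delta=1-\kappa_0$, we see from the law of $D$ that neither the scale $1/\delta$ nor the exponential tail in (b) can be improved.
\end{remark}

Away from the diagonal, a subcritical array can in turn be replaced by an i.i.d.\ one, again at bounded cost. This is proved in Section \ref{S5.3}.

\begin{theorem}\label{T.Full}
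Let $W$ be a half-space array with parameter $c\in[0,1]$. Let $\tilde W$ be an i.i.d.\ $\Geo(q^2)$ array with $\tilde w_{i,j}=w_{i,j}$ for $1\le i<j$, and let $\tilde\lambda_1,\tilde\lambda_2,\dots$ be its curves. For each $k$ there are $C,b>0$, depending only on $q,k$, such that for all $\delta\in(0,1)$ and $x\ge1$,
\[
\PP\Big(|\lambda_k(m,n)-\tilde\lambda_k(m,n)|\le \frac x\delta\ \text{ whenever }n\ge x\delta^{-3}\text{ and }m\le(1-\delta)n\Big)\ge1-Ce^{-bx}.
\]
\end{theorem}

We turn to the limit theorems that follow from these couplings.

\begin{definition}\label{D.Scaling}
For $c>1$ let $\sigma=\sqrt{qc}/(1-qc)$, $m_N=\lceil\kappa_0N\rceil$, and
\[
\mathcal U^{N}(s)=\sigma^{-1}(N-m_N)^{-1/2}\,(\lambda_1-g)\big(m_N+s(N-m_N),N\big),\qquad s\in[0,1].
\]
For $\kappa>0$ let
\[
\tau=\frac{2\kappa^{2/3}(q+\sqrt\kappa)^{1/3}(1+q\sqrt\kappa)^{1/3}}{q^{1/3}},\qquad
\chi=\frac{q^{1/3}(q+\sqrt\kappa)^{2/3}(1+q\sqrt\kappa)^{2/3}}{\kappa^{1/6}(1-q^2)},
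\]
and for a function $F$ on the lattice put
\[
[F]^N_\kappa(s,t)=\chi^{-1}N^{-1/3}\big(F(\kappa tN+\tau sN^{2/3},tN)-h(\kappa)tN-h'(\kappa)\tau sN^{2/3}\big).
\]
We write $B$ for a standard Brownian motion, $\mathcal A$ for the Airy line ensemble \cite{CH14}, $\mathcal A^{\mathrm{hs};\infty}$ for the pinned half-space Airy line ensemble \cite{DSY26}, and $\mathcal L$ for the directed landscape \cite{DOV22}. We take $B$ to be \emph{independent} of the other three.
\end{definition}

In the next theorem the curves are linearly interpolated in $m$, and $\kappa_0,\sigma,g$ depend on $N$ through $c$. Function spaces carry the topology of uniform convergence on compact sets.

\begin{theorem}\label{T.Row}
Fix $\bar c\in(1,q^{-1})$, and let $c=c_N\in(1,\bar c]$ satisfy $N^{1/3}(c_N-1)\to\infty$.
\begin{enumerate}
\item[(a)] If $\kappa_N\in(\kappa_0,\kappa_0^{-1})$ and $N^{1/3}\operatorname{dist}(\kappa_N,\{\kappa_0,1,\kappa_0^{-1}\})\to\infty$, then
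\[
\Big(\mathcal U^N,\big([\lambda_{i+1}]^N_{\kappa_N}(s,1)\big)_{i,s}\Big)\Rightarrow\Big(B,\big(\mathcal A_i(s)-s^2\big)_{i,s}\Big)\quad\text{in }C([0,1])\times C(\mathbb N\times\mathbb R).
\]
\item[(b)] If $\kappa_N=1$, the same holds in $C([0,1])\times C(\mathbb N\times[0,\infty))$ with $\mathcal A^{\mathrm{hs};\infty}$ in place of $\mathcal A$.
\end{enumerate}
\end{theorem}

\begin{remark}
For constant $c_N$ and constant $\kappa_N<1$, the two marginals in (a) give the two main theorems of \cite{DZ25}. The case $\kappa_N>1$ confirms the prediction in \cite[Section 1.1]{DDY26}. The hypotheses exclude only windows of width $N^{-1/3}$, and by \cite{Z25,DY25} separation fails inside the windows around $\kappa=\kappa_0$ and $c=1$.
\end{remark}

\begin{remark}
The constant $f_1$ of \cite[Definition 1.7]{DZ25} corresponds to $1/\tau$. As printed there it has an extra factor $(1-q^2)^{-2/3}$, which appears to be a misprint. The value $1/\tau$ is the one that matches the curvature of $h$, and at $\kappa=1$ it agrees with \cite{DDY26}.
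\end{remark}

Our last result lets both coordinates vary. Let $\mathcal C=\{(s,t)\in\mathbb R_{\ge0}^2:\kappa_0t\le s\le t\}$. Here we round arguments to a nearest lattice point of $\mathcal C$, and $\Rightarrow$ means that, in a suitable coupling, the convergence holds in probability uniformly on compact sets.

\begin{theorem}\label{T.Field}
Fix $c\in(1,q^{-1})$ and $\kappa\in(\kappa_0,1)$. Then, jointly,
\begin{align*}
\sigma^{-1}N^{-1/2}(\lambda_1-g)(sN,tN)&\Rightarrow B(s-\kappa_0t)&&\text{on }\mathcal C,\\
[\lambda_2]^N_\kappa(s,t)&\Rightarrow\mathcal L(0,0;s,t)&&\text{on }\mathbb R\times(0,\infty).
\end{align*}
\end{theorem}

\begin{remark}
By symmetry, the limit of the top curve along the row $n=N$ is $B(\min\{s-\kappa_0,1-\kappa_0s\})$ for $s\in[\kappa_0,\kappa_0^{-1}]$. So the Brownian motions found on the two sides of the diagonal in \cite{DZ25} and \cite{DDY26} are a single path, run forward and then backward.
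\end{remark}

\subsection{Main ideas and paper outline}\label{S1.3}
The array $\hat W$ plays two roles, as we show in Section \ref{S2}. By the local rules of the RSK correspondence, its curves are the curves of $W^*$ with the top one removed. It is also the output of a stationary queueing system, and a Burke property identifies its law. Theorem \ref{T.Main}(b) is therefore the statement that $k$ disjoint paths gain little from the added row and column.

We prove this without estimating any multi-path passage time. In Section \ref{S4} we build $k$ disjoint infinite paths, called barriers, which run between the added column and $\mathcal R_\delta$ and are each nearly optimal. In Section \ref{S5} we take optimal paths for $W^*$ and replace their excursions beyond the barriers by pieces of the barriers. This keeps the paths disjoint, moves them off the axes, and loses little weight. The barriers never meet the diagonal, so they can be built in an i.i.d.\ environment, using the estimates of Section \ref{S3}. To reach the scale $1/\delta$, we let them follow Busemann geodesics whose direction is adjusted on each dyadic scale.

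Theorems \ref{T.Row} and \ref{T.Field} are deduced in Section \ref{S6}, which is the only place where known scaling limits are used.

\subsection{Related works and future directions}\label{S1.4}
A relation between $c$ and $1/c$ is suggested by \cite[Remark 1.8]{DDY26}, where the boundary term of the Pfaffian Schur process is regrouped to explain why the lower curves are pinned. Huang and Yang \cite[Section 2]{HY26} couple Pfaffian Schur measures with different boundary parameters, at one point $(m,n)$, so that the partitions interlace. Such a coupling locates a curve up to the distance between its neighbours, which is of order $N^{1/3}$. The local increments of the top curve are studied in \cite{DSoY26}, and for the log-gamma polymer in \cite{DZh24}. Zhang \cite{Zh26} compared half-space and full-space exponential models by means of barrier events, and obtained the directed landscape away from the boundary for single-path passage times.

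Several of our tools are taken from the literature, and we include short proofs in the forms we need. The Burke property follows \cite{BCS06}, and the stationary half-space models come from \cite{BFO20,BC23}. Lemma \ref{L.Rains} is a version of an identity of Rains \cite{Ra00}. Its use for exit points and tails is due to \cite{EJS23,EGO22}. For Busemann functions see \cite{GRS17}. The chaining in Lemma \ref{L.Trans} goes back to \cite{BSS14}, and a different multiscale construction of nearly optimal disjoint paths appears in \cite{BGHH22}.

We do not identify the limit of the lower curves just to the left of the diagonal, or jointly on its two sides. Theorem \ref{T.Main} reduces these questions to the subcritical model. It would also be of interest to let $k$ grow with $N$, and to find an analogous coupling for the log-gamma polymer.

\section{Stationary models and duality}\label{S2}
This section collects the exact identities that we use and proves Theorem \ref{T.Main}(a).

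\subsection{Paths and the RSK correspondence}\label{S2.1}
The vertex $(i,j)$ has \emph{time} $i+j$ and \emph{position} $i$. We identify an up-right path with its position $\pi(t)$ as a function of time. We write $\pi^t$ for its vertex at time $t$ and $\pi[s,t]$ for its restriction to $[s,t]$. For two paths on the same time interval, the minimum $\pi\wedge\pi'$ and the maximum $\pi\vee\pi'$ are paths, and for every array $Y$,
\begin{equation}\label{E.Swap}
Y(\pi\wedge\pi')+Y(\pi\vee\pi')=Y(\pi)+Y(\pi').
\end{equation}
If $\pi_1<\pi_2$ and $\pi_1'<\pi_2'$, then $\pi_1\wedge\pi_1'<\pi_2\wedge\pi_2'$ and $\pi_1\vee\pi_1'<\pi_2\vee\pi_2'$. The paths in \eqref{E.G} satisfy $\pi_1<\dots<\pi_k$ at their common times.

We need Greene's theorem and Fomin's local rules; see \cite{Gr74}, \cite[Section 4]{Kr06} and \cite[Section 2]{DY25b}.

\begin{proposition}\label{P.RSK}
The following hold for any array $(w_{i,j}:i,j\ge1)$ of non-negative integers and all $m,n,k\ge1$.
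\begin{enumerate}
\item[(i)] $G_k(m,n)$ is the largest weight of a union of $k$ chains, for the coordinatewise order, in $[1,m]\times[1,n]$.
\item[(ii)] $\lambda_k(m,n)$ is non-decreasing in $m$ and in $n$.
\item[(iii)] Write $\lambda=\lambda(m,n)$, $\lambda'=\lambda(m-1,n)$, $\lambda''=\lambda(m,n-1)$ and $\lambda^-=\lambda(m-1,n-1)$. Then
\[
\lambda_1=\max\{\lambda'_1,\lambda''_1\}+w_{m,n},\qquad
\lambda_{k+1}=\max\{\lambda'_{k+1},\lambda''_{k+1}\}+\min\{\lambda'_k,\lambda''_k\}-\lambda^-_k.
\]
\end{enumerate}
\end{proposition}

By (i), any $k$ disjoint paths in the rectangle have total weight at most $G_k(m,n)$. Also, $G_k(m,n)$ does not change if the rectangle is transposed or rotated by $180^\circ$.

\subsection{The Burke property}\label{S2.2}
We treat two geometries together.

\begin{definition}\label{D.T}
The \emph{quadrant} is $\ZZ_{\ge0}^2$, with boundary $\partial=\{(i,0):i\ge1\}$. The \emph{octant} is $\{0\le i\le j\}$, with boundary $\partial=\{(i,i):i\ge1\}$. In both, the \emph{column} is $\{(0,j):j\ge1\}$. For $\eta,\zeta\in\mathcal J=(\log q,-\log q)$, take independent weights with law $\Geo(qe^{\eta})$ on $\partial$ and $\Geo(qe^{-\zeta})$ on the column. The origin has weight $0$, and the other vertices have independent $\Geo(q^2)$ weights. Let $T_{\eta,\zeta}(p)$ be the largest weight of a path in the domain from the origin to $p$, and let $T_\zeta=T_{\zeta,\zeta}$. We couple all parameters by writing each weight as the quantile of a uniform variable attached to its vertex.
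\end{definition}

A path in a symmetric array can be folded into the octant without changing its weight. Hence $S=T_{\log c}$ on the octant, and $G_1$ is the octant passage time with zero weights on the column.

For $i,j\ge1$ the \emph{dual weight} at $(i,j)$ is $\min\{T_\zeta(i-1,j),T_\zeta(i,j-1)\}-T_\zeta(i-1,j-1)$. On the diagonal of the octant we omit the second argument of the minimum. A \emph{staircase} is a down-right path in the domain that descends from infinity along the column. In the octant it ends on the diagonal, and in the quadrant it eventually runs along $\partial$.

\begin{lemma}\label{L.Burke}
Consider the increments of $T_\zeta$ along a staircase and the dual weights at the vertices weakly south-west of it. These variables are independent. Horizontal increments have law $\Geo(qe^\zeta)$ and vertical increments have law $\Geo(qe^{-\zeta})$. Dual weights have law $\Geo(q^2)$, except on the diagonal of the octant, where they have law $\Geo(qe^{-\zeta})$.
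\end{lemma}

\begin{proof}
The map
\begin{equation}\label{E.Inv}
(I,J,w)\mapsto\big(w+(I-J)_+,\ w+(J-I)_+,\ \min\{I,J\}\big)
\end{equation}
is an involution of $\ZZ_{\ge0}^3$ that preserves $I+w$ and $J+w$. It therefore preserves the law $\Geo(\alpha)\otimes\Geo(\beta)\otimes\Geo(\alpha\beta)$, whose mass function is proportional to $\alpha^{I+w}\beta^{J+w}$.

The lemma holds for the staircase through the origin. Any other staircase is reached from it by finitely many moves of two kinds, each of which uses a fresh weight. The first replaces a corner $(i-1,j-1)$ by $(i,j)$. Then \eqref{E.Inv} sends the old horizontal increment, the old vertical increment and the weight at $(i,j)$ to the two new increments and the dual weight at $(i,j)$. The second occurs in the octant and replaces the endpoint $(u-1,u-1)$ of a final vertical edge by $(u,u)$. Then the new horizontal increment is the weight at $(u,u)$, and the dual weight at $(u,u)$ is the old vertical increment. Both moves preserve the claim.
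\end{proof}

The increments along a staircase and the weights beyond it determine the later increments. Consequently,
\begin{equation}\label{E.Shift}
T_\zeta(p+\cdot)-T_\zeta(p)\overset{d}{=}T_\zeta
\end{equation}
for every $p$ in the quadrant, and for every $p=(u,u)$ in the octant. In both geometries,
\[
\EE T_\zeta(m,n)=\mu(\zeta;m,n):=m\rho(\zeta)+n\rho(-\zeta),\qquad\text{where }\rho(\zeta)=\frac{qe^\zeta}{1-qe^\zeta}.
\]
In particular $\EE S=g$ on the octant.

\subsection{Proof of Theorem \ref{T.Main}(a)}\label{S2.3}
Since $S$ is symmetric, so is $\hat W$, and its entries in the octant are the dual weights of $T_{\log c}$. The distributional claims are Lemma \ref{L.Burke} for the staircase that runs along row $N$.

Let $G_k^*(m,n)$ and $\lambda_k^*(m,n)$ be computed from $W^*$ on $[0,m]\times[0,n]$, so that $\lambda_1^*=S$. The sequence $(\lambda_2^*,\lambda_3^*,\dots)$ vanishes when $mn=0$. By Proposition \ref{P.RSK}(iii), it obeys the same recursion as $(\hat\lambda_1,\hat\lambda_2,\dots)$. Thus $\lambda^*_{i+1}=\hat\lambda_i$, and
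\begin{equation}\label{E.Dual}
\Delta_i=\lambda_i^*-\lambda_i,\qquad \Delta_1+\dots+\Delta_k=G_k^*-G_k.
\end{equation}
After a rotation by $180^\circ$, passing from $W$ to $W^*$ appends a last row and a last column. So $\Delta_i\ge0$ by Proposition \ref{P.RSK}(ii). \qed

\section{Preliminary estimates}\label{S3}
We now bound the fluctuations of stationary passage times and of their geodesics. From here on, $C$ and $b$ denote large and small positive constants that may change from line to line. In this section $\zeta$ ranges over a fixed compact subset of $\mathcal J$, and the constants depend only on this set and on $q$.

\subsection{Exit points and tails}\label{S3.1}
Let $v(\zeta)=\rho'(-\zeta)/(\rho'(\zeta)+\rho'(-\zeta))$. This is a smooth bijection from $\mathcal J$ to $(0,1)$ with $v'<0$. It satisfies $v(-\zeta)=1-v(\zeta)$ and $v(\log c)=\kappa_0/(1+\kappa_0)$, and
\begin{equation}\label{E.Mu}
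\partial_\zeta\mu(\zeta;m,n)=\big(\rho'(\zeta)+\rho'(-\zeta)\big)\big(m-v(\zeta)(m+n)\big).
\end{equation}

\begin{lemma}\label{L.Rains}
In both geometries, $\log\EE e^{(\zeta-\eta)T_{\eta,\zeta}(m,n)}=\int_\eta^\zeta\mu(s;m,n)\,ds$ for all $\eta,\zeta\in\mathcal J$.
\end{lemma}

\begin{proof}
Tilting by $e^{(\zeta-\eta)T_{\eta,\zeta}(0,n)}$ changes the law of the first $n$ column weights to $\Geo(qe^{-\eta})$. By Lemma \ref{L.Burke}, the expectation therefore equals
\[
\Big(\frac{1-qe^{-\zeta}}{1-qe^{-\eta}}\Big)^n\,\EE e^{(\zeta-\eta)(T_\eta(m,n)-T_\eta(0,n))}=\Big(\frac{1-qe^{-\zeta}}{1-qe^{-\eta}}\Big)^n\Big(\frac{1-qe^{\eta}}{1-qe^{\zeta}}\Big)^m.
\]
The logarithm of the right side vanishes at $\zeta=\eta$ and has derivative $\mu(\zeta;m,n)$ in $\zeta$.
\end{proof}

\begin{lemma}\label{L.Exit}
In either geometry, let $t=m+n\ge1$ and $m\ge v(\zeta)t+y$ with $y\ge0$. The probability that some optimal path for $T_\zeta(m,n)$ avoids $\partial$ is at most $e^{-by^3/t^2}$.
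\end{lemma}

\begin{proof}
Since $y\le t$, we can take $\theta$ to be a small constant multiple of $y/t$ so that $\zeta-2\theta$ stays in a compact subset of $\mathcal J$ and $v(\zeta-2\theta)\le v(\zeta)+y/(2t)$. By \eqref{E.Mu}, $\partial_s\mu(s;m,n)\ge by$ on $[\zeta-2\theta,\zeta]$.

Suppose that $\pi$ is optimal for $T_\zeta$ and avoids $\partial$. Let $\pi'$ be optimal for $T_{\zeta,\zeta-\theta}$, which has larger column weights. By \eqref{E.Swap} and the optimality of $\pi$, the path $\pi\wedge\pi'$ weighs at least as much as $\pi'$ in the weights of $T_\zeta$. It also contains every column vertex of $\pi'$, so it is optimal for $T_{\zeta,\zeta-\theta}$. As it avoids $\partial$, we get $T_{\zeta-2\theta,\zeta-\theta}=T_{\zeta,\zeta-\theta}$ at $(m,n)$. By the Cauchy--Schwarz inequality and Lemma \ref{L.Rains}, this has probability at most
\[
\EE e^{\frac\theta2(T_{\zeta-2\theta,\zeta-\theta}-T_{\zeta,\zeta-\theta})}\le\exp\Big(\frac12\int_{\zeta-2\theta}^{\zeta-\theta}\mu\,ds-\frac12\int_{\zeta-\theta}^{\zeta}\mu\,ds\Big)\le e^{-b\theta^2y}.\qedhere
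\]
\end{proof}

\begin{lemma}\label{L.Tail}
There is $\theta_0\in(0,1)$ such that the following holds in the quadrant. If $\theta\in(0,\theta_0]$, $t=m+n$ and $d=|m-v(\zeta)t|$, then
\[
\PP\big(|T_\zeta(m,n)-\mu(\zeta;m,n)|\ge C(\theta^2t+\theta d)\big)\le Ce^{-b\theta^3t}.
\]
\end{lemma}

\begin{proof}
We may assume that $\theta^3t\ge1$. Let $p$ be the vertex with time $t$ and position $\lceil(v(\zeta-\theta)+\theta)t\rceil$. It lies in the quadrant if $\theta_0$ is small. By \eqref{E.Mu}, $|\mu(s;p)-\mu(\zeta;p)|\le C\theta^2t$ for $|s-\zeta|\le\theta$. Lemma \ref{L.Rains} and Markov's inequality show that, with probability at least $1-3e^{-\theta^3t}$,
\[
\max\{T_{\zeta,\zeta+\theta}(p),T_{\zeta-\theta,\zeta}(p)\}\le\mu(\zeta;p)+C\theta^2t,\qquad T_{\zeta,\zeta-\theta}(p)\ge\mu(\zeta;p)-C\theta^2t.
\]
A path uses only one axis, so $T_\zeta(p)$ is at most the maximum on the left. If $T_\zeta(p)<T_{\zeta,\zeta-\theta}(p)$, then an optimal path for the latter uses the column. That path avoids $\partial$ and is also optimal for $T_{\zeta-\theta}(p)$. By Lemma \ref{L.Exit} this has probability at most $e^{-b\theta^3t}$. Hence $|T_\zeta(p)-\mu(\zeta;p)|\le C\theta^2t$ with the required probability.

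By Lemma \ref{L.Burke}, $T_\zeta(m,n)-T_\zeta(p)$ is a signed sum of at most $2d+C\theta t$ independent geometric variables. A Chernoff bound with exponent $\pm\theta$ shows that it is within $C(\theta d+\theta^2t)$ of its mean with probability at least $1-2e^{-\theta^3t}$.
\end{proof}

\subsection{Busemann functions and their geodesics}\label{S3.2}
Let $\tilde W$ be an i.i.d.\ $\Geo(q^2)$ array on $\ZZ^2$, and let $e_1,e_2$ be the coordinate vectors.

\begin{lemma}\label{L.Bus}
Given finitely many values of $\zeta$, one can construct from $\tilde W$ and independent auxiliary randomness functions $\Bu_\zeta:\ZZ^2\to\ZZ$ with $\Bu_\zeta(0,0)=0$ such that, for every $p\in\ZZ^2$:
\begin{enumerate}
\item[(i)] $\min\{\Bu_\zeta(p+e_1),\Bu_\zeta(p+e_2)\}=\Bu_\zeta(p)+\tilde w_p$;
\item[(ii)] the field $\Bu_\zeta(p)-\Bu_\zeta(p-\cdot)$ on the quadrant has the law of $T_\zeta$;
\item[(iii)] $\Bu_\zeta(p+e_1)-\Bu_\zeta(p+e_2)$ is non-decreasing in $\zeta$.
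\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=(M,M)$, and build the coupled quadrant models $T_\zeta$ with weight $\tilde w_{P-p}$ at each $p\in\ZZ_{\ge1}^2$. The functions $p\mapsto T_\zeta(P)-T_\zeta(P-p)$ satisfy (i)--(iii) on $(-\infty,M)^2$. Indeed, (i) is the last passage recursion and (ii) is \eqref{E.Shift}. For (iii), horizontal increments increase with $\zeta$ and vertical ones decrease with $\zeta$, because this holds on the axes and is propagated by \eqref{E.Inv}. By (ii) the joint laws of $\tilde W$ and these functions are tight as $M\to\infty$. Take a subsequential limit, and sample the $\Bu_\zeta$ from their conditional law given $\tilde W$.
\end{proof}

By (i), $\Bu_\zeta$ is non-decreasing in both coordinates. A \emph{$\zeta$-geodesic} is a path that moves from $p$ to whichever of $p+e_1,p+e_2$ has the smaller value of $\Bu_\zeta$, choosing $p+e_1$ in a tie. Two $\zeta$-geodesics merge when they meet, so they never cross. Summing (i) gives, for every path $\pi$,
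\begin{equation}\label{E.Pot}
\tilde W(\pi[s,t-1])\le\Bu_\zeta(\pi^t)-\Bu_\zeta(\pi^s),\quad\text{with equality for $\zeta$-geodesics.}
\end{equation}

\begin{lemma}\label{L.Trans}
Let $s\in\ZZ$, $\ell\in\mathbb N$, $y>0$, and let $\mathcal I$ be an interval of length at most $40y$. With probability at least $1-Ce^{-by^3/\ell^2}$, every $\zeta$-geodesic with $\pi(s)\in\mathcal I$ satisfies
\[
|\pi(t)-\pi(s)-v(\zeta)(t-s)|\le y\qquad\text{for all }t\in[s,s+\ell].
\]
\end{lemma}

\begin{proof}
Write $v=v(\zeta)$. We first treat one starting point and one time, and then use chaining.

\step1 Let $\pi$ be the $\zeta$-geodesic from a fixed vertex $p$ with time $s$. We claim that
\begin{equation}\label{E.OnePt}
\PP\big(|\pi(s+\ell)-\pi(s)-v\ell|\ge y\big)\le Ce^{-by^3/\ell^2}.
\end{equation}
We may assume that $y\ge2$. Suppose that $\pi(s+\ell)-\pi(s)\ge v\ell+y$. Put $m=\lceil v\ell+y\rceil-1<\ell$ and $p'=p+(m,\ell-m)$. Then $\pi$ reaches the right side of the rectangle with corners $p,p'$ strictly below $p'$. Continue it from there straight up to $p'$. By \eqref{E.Pot}, the rotation of this path is optimal for the copy $\Bu_\zeta(p')-\Bu_\zeta(p'-\cdot)$ of $T_\zeta$ at $(m,\ell-m)$, and it avoids $\partial$. Lemma \ref{L.Exit} bounds the probability of this by $e^{-b(y-1)^3/\ell^2}$. Deviations to the left are handled by transposition, which replaces $\zeta$ by $-\zeta$.

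\step2 We may assume that $\ell=2^L$ and $y\ge10\ell^{2/3}$. For $0\le l\le L$ put $y_l=2^{-l/3}y/10\ge1$, and split $[s,s+\ell]$ into $2^l$ equal intervals. For such an interval with left endpoint $s'$, consider the geodesics started at time $s'$ from the multiples of $\lfloor y_l\rfloor$ within distance $2y$ of $\mathcal I+v(s'-s)$. There are at most $C2^{l/3}$ of them. By \eqref{E.OnePt}, outside an event of probability
\[
\sum_{l\ge0}C2^{4l/3}e^{-b2^ly^3/\ell^2}\le Ce^{-by^3/\ell^2},
\]
the displacement of each of them over its interval is within $y_l$ of $v\ell2^{-l}$.

A geodesic that is within $y$ of $\mathcal I+v(s'-s)$ at time $s'$ lies between two consecutive ones. Its displacement is then within $2y_l$ of $v\ell2^{-l}$. Every interval $[s,t]$ is a concatenation of dyadic intervals of distinct levels, and $\sum_l2y_l\le y$. The lemma follows by induction along this concatenation.
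\end{proof}

\section{Construction of the barriers}\label{S4}
This section is devoted to the next proposition, which concerns only the i.i.d.\ array $\tilde W$. Constants now depend on $q,\bar c$ and $k$.

\begin{proposition}\label{P.Bar}
There are $\epsilon_*\in(0,\frac1{80k}]$ and $C,b>0$ with the following property. Let $\nu\in[v(\log\bar c),\frac12]$, $\epsilon\in(0,\epsilon_*]$ and $x\ge5k$. For $1\le a\le k$ put $d_a=2(k+1-a)$, and define $\zeta_a$ by $v(\zeta_a)=\nu-d_a\epsilon$. Then there are a deterministic integer $t_0\in[x,Cx/\epsilon]$, functions $\Bu_a=\Bu_{\zeta_a}$ as in Lemma \ref{L.Bus}, and random paths $\gamma_1,\dots,\gamma_k$ on $[t_0,\infty)$ such that, with probability at least $1-Ce^{-bx}$:
\begin{enumerate}
\item[(i)] $1\le\gamma_1(t)<\dots<\gamma_k(t)\le\nu t-x^{1/3}t^{2/3}-k$ for all $t\ge t_0$;
\item[(ii)] $\gamma_1(t)\ge(\nu-10k\epsilon)t$ for all $t\ge2x\epsilon^{-3}$;
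\item[(iii)] $\tilde W(\gamma_a[t_0,t])\ge\Bu_a(\gamma_a^t)+\tilde w_{\gamma_a^t}-Cx/\epsilon$ for all $a$ and all $t\ge t_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We define the paths in Step 1, locate them in Step 2, and estimate their weights in Step 3. Choose $\epsilon_*\le\frac1{80k}$ with $20k\epsilon_*\le v(\log\bar c)$. All velocities used below then lie in $[\frac12v(\log\bar c),\frac12]$, which fixes the compact set in Section \ref{S3}. We also require $\epsilon_*\le\theta_0$.

\step1 Choose an integer $R\ge0$ with $\epsilon2^{2R/5}\in(\epsilon_*/2,\epsilon_*]$. For $r\ge0$ set
\[
t_r=2^r\lceil x\epsilon^{-3}2^{-R}\rceil,\qquad \epsilon_r=\epsilon\,2^{\frac25(R-r)_+}.
\]
Then $x\le t_0\le Cx\epsilon^{-1/2}$ and $x\epsilon^{-3}\le t_R\le2x\epsilon^{-3}$. Direct computation gives
\begin{equation}\label{E.Scales}
\epsilon_r^3t_r\ge x2^{|R-r|/5},\qquad \sum_{r<R}\epsilon_r^2t_r\le\frac{Cx}{\epsilon},\qquad \sum_{j\le r}\epsilon_jt_j\le\frac{\epsilon_rt_r}{1-2^{-3/5}}\le3\epsilon_rt_r.
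\end{equation}
Let $E$ be the continuous function with $E(t_0)=\epsilon_0t_0$ and slope $\epsilon_r$ on $[t_r,t_{r+1}]$. The slopes are non-increasing, so \eqref{E.Scales} gives
\begin{equation}\label{E.E}
5k\le x^{1/3}t^{2/3}\le\epsilon_rt\le E(t)\le4\epsilon_rt_r\qquad\text{for }t\in[t_r,t_{r+1}].
\end{equation}

Define $\zeta_{a,r}$ by $v(\zeta_{a,r})=\nu-d_a\epsilon_r$. Then $\zeta_{a,r}\ge\zeta_a$, with equality for $r\ge R$. Apply Lemma \ref{L.Bus} to these finitely many values. The path $\gamma_a$ starts at position $\lfloor\nu t_0-d_aE(t_0)\rfloor$ and follows the $\zeta_{a,r}$-geodesic during $[t_r,t_{r+1}]$.

\step2 We show that, with probability at least $1-Ce^{-bx}$,
\begin{equation}\label{E.Corr}
|\gamma_a(t)-\nu t+d_aE(t)|\le E(t)/2\qquad\text{for all $a$ and }t\ge t_0.
\end{equation}
For each $a$ and $r$, apply Lemma \ref{L.Trans} with $\zeta=\zeta_{a,r}$, $s=\ell=t_r$ and $y=\epsilon_rt_r/10$, taking for $\mathcal I$ the window in \eqref{E.Corr} at time $t_r$. By \eqref{E.Scales}, the failure probabilities sum to at most $Ce^{-bx}$. Suppose that none of these applications fails. The function $\nu t-d_aE(t)$ has slope $v(\zeta_{a,r})$ on $[t_r,t_{r+1}]$. By induction on $r$, the left side of \eqref{E.Corr} on this interval is at most
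\[
1+\frac1{10}\sum_{j\le r}\epsilon_jt_j\le1+\frac3{10}\epsilon_rt_r\le\frac12\epsilon_rt_r\le \frac12E(t).
\]
This proves \eqref{E.Corr}. The corridors in \eqref{E.Corr} are disjoint. By \eqref{E.E}, on $[t_r,t_{r+1}]$ they lie between $(\nu-10k\epsilon_r)t>0$ and $\nu t-\frac32E(t)$. Properties (i) and (ii) follow.

\step3 Fix $a$, and let $\mathsf L(t)=\Bu_a(\gamma_a^t)-\tilde W(\gamma_a[t_0,t-1])$. By \eqref{E.Pot}, $\mathsf L$ is non-decreasing, and it is constant after $t_R$. So (iii) amounts to $\mathsf L(t_R)\le Cx/\epsilon$.

The initial value $\mathsf L(t_0)=\Bu_a(\gamma_a^{t_0})$ is the sum of a horizontal and a vertical increment, each made of at most $t_0$ i.i.d.\ geometric variables. It is at most $Ct_0$ with probability at least $1-2e^{-t_0}$.

For $r<R$ let $\Phi=\Bu_{\zeta_a}-\Bu_{\zeta_{a,r}}$. By Lemma \ref{L.Bus}(iii), at each fixed time $\Phi$ is non-increasing in the position. Let $p$ be the rightmost vertex of the corridor \eqref{E.Corr} at time $t_r$, and let $p'$ be its leftmost vertex at time $t_{r+1}$. On the event \eqref{E.Corr}, the equality case of \eqref{E.Pot} gives
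\[
\mathsf L(t_{r+1})-\mathsf L(t_r)=\Phi(\gamma_a^{t_{r+1}})-\Phi(\gamma_a^{t_r})\le\Phi(p')-\Phi(p).
\]
The vector $p'-p$ is deterministic and lies in the quadrant. Its time is $t_r$, and its position is within $10k\epsilon_rt_r$ of $\nu t_r$. For $\zeta\in\{\zeta_a,\zeta_{a,r}\}$, the difference $\Bu_\zeta(p')-\Bu_\zeta(p)$ has the law of $T_\zeta(p'-p)$. By \eqref{E.Mu}, the two means differ by at most $C\epsilon_r^2t_r$. Lemma \ref{L.Tail} with $\theta=\epsilon_r$ now gives
\[
\PP\big(\Phi(p')-\Phi(p)\ge C\epsilon_r^2t_r\big)\le Ce^{-b\epsilon_r^3t_r}.
\]
Summing over $r<R$ and using \eqref{E.Scales} proves (iii).
\end{proof}

\section{Proofs of the coupling theorems}\label{S5}
We treat the top curve in Section \ref{S5.1}, the remaining curves in Section \ref{S5.2}, and the comparison with an i.i.d.\ array in Section \ref{S5.3}.

\subsection{Proof of Theorem \ref{T.Main}(c)}\label{S5.1}
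We work in the octant and write $\Delta=\Delta_1=S-G_1$.

\step1 We first check that $\Delta(m,n)$ is non-increasing in $m$ and non-decreasing in $n$. On the column $\Delta=S$ is non-decreasing. For $1\le m<n$, induction gives
\[
\Delta(m-1,n)\ge\Delta(m-1,n-1)\ge\Delta(m,n-1).
\]
Since $S$ and $G_1$ obey the same recursion, $\Delta(m,n)$ lies between the two outer terms. On the diagonal, $\Delta(n,n)=\Delta(n-1,n)$. This completes the induction. In particular, $\Delta(n,n)$ increases to a limit $D\le\infty$.

Suppose that an optimal path for $S(m,n)$ visits $(u,u)$ with $u\ge1$. Its part after $(u,u)$ is also available for $G_1$, so $\Delta(m,n)\le\Delta(u,u)\le\Delta(m,m)$. On the other hand, for $m\le i\le j\le n$ we have $\Delta(m,m)\le\Delta(i,i)\le\Delta(i,j)\le\Delta(m,n)$. So $\Delta$ is constant on $[m,n]^2$. The first claim in (c) follows from Lemma \ref{L.Exit} with $\zeta=\log c$ and $y=(m-\kappa_0n)/(1+\kappa_0)$.

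\step2 We next find the law of $D$. Let $H_r$ be the passage time in the octant from $(1,r)$ to $(n,n)$. Then
\[
\Delta(n,n)=\max_{1\le r\le n}\,[S(0,r)-(H_1-H_r)].
\]
The vector $(H_1-H_r)_r$ is independent of the column. By the reflection $(i,j)\mapsto(n+1-j,n+1-i)$, it has the law of $(G_1(n,n)-G_1(n+1-r,n))_r$. By Step 1,
\[
G_1(n,n)-G_1(n+1-r,n)\ge S(n,n)-S(n+1-r,n),
\]
and for fixed $r$ equality holds with probability tending to one. Let $A_j\sim\Geo(q/c)$ and $A_j'\sim\Geo(cq)$ be independent. It follows that $\Delta(n,n)$ is stochastically dominated by
\[
Q=\sup_{r\ge1}\,[A_1+\dots+A_r-A_1'-\dots-A_{r-1}'],
\]
and that $D$ stochastically dominates the same supremum over any finite range of $r$. Hence $D\overset d=Q$.

The variable $Q$ solves $Q\overset d=A+(Q-A')_+$, with independent terms on the right. The walk has negative drift, so iterating this equation shows that every finite solution has the law of $Q$. By the invariance of \eqref{E.Inv} with $\alpha=c^{-2}$ and $\beta=cq$, the law $\Geo(c^{-2})$ is a solution. Thus $D\sim\Geo(c^{-2})$.

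Finally, by Step 1 and the Borel--Cantelli lemma, $\Delta(m,n)=\Delta(n,n)$ at all but finitely many points of $\mathcal R_\delta$. The integers $\Delta(n,n)$ equal $D$ for all large $n$. \qed

\subsection{Proof of Theorem \ref{T.Main}(b)}\label{S5.2}
By \eqref{E.Dual}, it suffices to show for $x\ge5k$ that $G_k^*-G_k\le Cx/\delta$ on $\mathcal R_\delta$ with probability at least $1-Ce^{-bx}$.

\step1 We begin by fixing a good event. Complete $(w_{i,j}:1\le i<j)$ to an i.i.d.\ array $\tilde W$ on $\ZZ^2$ using fresh variables. Apply Proposition \ref{P.Bar} with
\[
\nu=\frac{\kappa_0+\delta}{1+\kappa_0+\delta},\qquad\epsilon=\epsilon_*\delta.
\]
We have $\delta/4\le\nu-v(\log c)\le\delta$ and $d_a\epsilon\le\delta/40$, so $\log c-\zeta_a\ge b\delta$. Put
\[
\Xi_a=\sup_{r\ge0}\,[S(0,r)-\Bu_a(0,r)].
\]
The two terms are independent random walks, with steps $\Geo(q/c)$ and $\Geo(qe^{-\zeta_a})$. The process $\exp\{(\log c-\zeta_a)(S(0,r)-\Bu_a(0,r))\}$ is a martingale of mean one. Hence $\PP(\Xi_a\ge x/\delta)\le e^{-bx}$.

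Let $\Lambda$ be the largest $W^*$-weight of a path from the origin up to time $2t_0$. There are $4^{t_0}$ such paths, and the weights on each are independent and dominated by $\Geo(\bar cq)$. A union bound gives
\begin{equation}\label{E.Crude}
\PP(\Lambda\ge Ct_0)\le e^{-t_0}\le e^{-x}.
\end{equation}
From now on we assume that properties (i)--(iii) of Proposition \ref{P.Bar} hold, and that $\Lambda$ and all $\Xi_a$ are at most $Cx/\delta$. By (i), the barriers lie in $\{1\le i<j\}$, where $W^*=\tilde W$.

\step2 Let $\pi$ be a path in $\ZZ_{\ge0}^2$ on a time interval $[t_0,t]$ with $\pi(t)\ge\gamma_a(t)$. We claim that
\begin{equation}\label{E.Push}
W^*(\pi\vee\gamma_a)\ge W^*(\pi)-Cx/\delta.
\end{equation}
The path $\pi\wedge\gamma_a$ ends at $p=\gamma_a^t$ and stays strictly above the diagonal. If its last column vertex is $(0,r)$, then \eqref{E.Pot} and $\Bu_a(1,r)\ge\Bu_a(0,r)$ give
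\[
W^*(\pi\wedge\gamma_a)\le S(0,r)+\Bu_a(p)-\Bu_a(1,r)+\tilde w_p\le\Bu_a(p)+\tilde w_p+\Xi_a.
\]
If it has no column vertex, the final bound still holds, because $\Bu_a\ge0$ on the quadrant. By (iii), $W^*(\pi\wedge\gamma_a)\le W^*(\gamma_a[t_0,t])+Cx/\delta$. Now \eqref{E.Push} follows from \eqref{E.Swap}.

\step3 Let $(m,n)\in\mathcal R_\delta$ and $t=m+n$. If $t\le2t_0$, then $G_k^*(m,n)\le k\Lambda$ and we are done. Otherwise we claim that
\begin{equation}\label{E.Side}
\gamma_k(t)\le m-k\le n-k.
\end{equation}
If $n>\delta^{-3}$, then $m\ge\nu t$. If $n\le\delta^{-3}$, then $t\le x\delta^{-3}$ and $m\ge(\nu-\delta)t\ge\nu t-x^{1/3}t^{2/3}$. In both cases \eqref{E.Side} follows from (i).

Take optimal paths $\pi_1<\dots<\pi_k$ for $G_k^*(m,n)$, where $\pi_a$ joins $(0,k-a)$ to $(m,n+1-a)$. Discard their vertices before time $t_0$, which costs at most $k\Lambda$. By \eqref{E.Side}, the terminal vertices of these paths, and also their mirror images in the diagonal, lie to the right of every barrier.

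Replace $\pi_a$ by $\pi_a\vee\gamma_a$. The new paths are disjoint, have the same terminal vertices, and avoid the vertical axis. Reflect them in the diagonal, which preserves their weights and reverses their order. Then replace the $a$-th path from the left by its maximum with $\gamma_a$ once more. We obtain $k$ disjoint paths that avoid both axes and lie in $[1,n]\times[1,m]$. Applying \eqref{E.Push} to each of the $2k$ replacements gives
\[
G_k(m,n)=G_k(n,m)\ge G_k^*(m,n)-k\Lambda-2kCx/\delta.
\]
This completes the proof of Theorem \ref{T.Main}. \qed

\subsection{Proof of Theorem \ref{T.Full}}\label{S5.3}
Now $W$ has parameter $c\le1$, and we use the earlier results with $\bar c=q^{-1/2}$. Extend $\tilde W$ to an i.i.d.\ array on $\ZZ^2$. The next lemma says that a path gains little by visiting the diagonal.

\begin{lemma}\label{L.Diag}
Let $\zeta\in(0,1]$ be bounded away from $-\log q$, and let $\Bu_\zeta$ be as in Lemma \ref{L.Bus}. For $x\ge1$,
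\[
\PP\Big(\sup_{u\ge0}\,[G_1(u,u)-\Bu_\zeta(u,u)]\ge Cx/\zeta\Big)\le Ce^{-bx}.
\]
\end{lemma}

\begin{proof}
The function $\mu(s)=\mu(s;1,1)$ is even, with $\mu''>0$. So $\mu(\zeta)\ge\mu(0)+2\alpha\zeta^2$ for some $\alpha=\alpha(q)>0$. Put $X_u=\Bu_\zeta(u,u)-u\mu(\zeta)$ for $u\in\ZZ$. We prove below that, for integers $L\ge\zeta^{-3}$,
\begin{align}
\PP\Big(\max_{0\le u\le2L}\,[G_1(u,u)-u\mu(0)]\ge\alpha\zeta^2L\Big)&\le Ce^{-b\zeta^3L},\label{E.D1}\\
\PP\Big(\max_{0\le u\le2L}|X_u|\ge\alpha\zeta^2L\Big)&\le Ce^{-b\zeta^3L}.\label{E.D2}
\end{align}
Apply these with $L=L_j=2^j\lceil x\zeta^{-3}\rceil$ for all $j\ge0$. Outside an event of probability $Ce^{-bx}$, the difference $G_1(u,u)-\Bu_\zeta(u,u)$ is at most $2\alpha\zeta^2L_0\le Cx/\zeta$ on $[0,L_0]$, and at most $0$ on each $[L_j,2L_j]$. This gives the lemma.

\step1 We prove \eqref{E.D1}. Let $\theta=\beta\zeta$ for a small constant $\beta>0$. By monotonicity we may replace $G_1$ by the passage time $G_1'$ of a half-space array with parameter $e^\theta$. Put $Z_u=G_1'(u,u)-u\mu(0)$. In the octant $G_1'\le T_{\theta,2\theta}$, so Lemma \ref{L.Rains} gives $\EE e^{\theta Z_{2L}}\le e^{C\theta^3L}$. By Theorem \ref{T.Main}(c),
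\[
\EE Z_u\ge u\mu(\theta)-\frac1{e^{2\theta}-1}-u\mu(0)\ge-\frac1{2\theta}.
\]
Let $\mathcal F_u$ be generated by the weights in $[1,u]^2$. Concatenating paths shows that $Z_{2L}-Z_u$ is at least a copy of $Z_{2L-u}$ that is independent of $\mathcal F_u$. By Jensen's inequality, $\EE[e^{\theta Z_{2L}}\mid\mathcal F_u]\ge e^{\theta Z_u-1/2}$. Doob's inequality for this martingale bounds the probability in \eqref{E.D1} by $2\exp(C\theta^3L-\alpha\theta\zeta^2L)$. This suffices if $\beta$ is small.

\step2 We prove \eqref{E.D2}. The increment $X_{u+\ell}-X_u$ has the law of $T_\zeta(\ell,\ell)-\ell\mu(\zeta)$ in the quadrant, so Lemma \ref{L.Tail} applies to it with $d\le C\zeta\ell$. For $0\le u\le2L$ write $X_u=(X_u-X_{-L})-(X_0-X_{-L})$. Taking $\theta$ to be a small multiple of $\zeta$ gives
\begin{equation}\label{E.D3}
\PP(|X_u|\ge\alpha\zeta^2L/2)\le Ce^{-b\zeta^3L}.
\end{equation}
For $1\le\ell\le\zeta^{-3}$ and $y\ge1$ we also have
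\begin{equation}\label{E.D4}
\PP(|X_{u+\ell}-X_u|\ge Cy\ell^{1/3})\le Ce^{-by}.
\end{equation}
If $y\le\theta_0^3\ell$, this is Lemma \ref{L.Tail} with $\theta=(y/\ell)^{1/3}$. Otherwise it is a Chernoff bound, since $T_\zeta(\ell,\ell)$ is made of two sums of $\ell$ i.i.d.\ geometric variables.

Let $\ell_0$ be the largest power of $2$ not exceeding $\zeta^{-3}$. Apply \eqref{E.D4}, with $y+l/b$ in place of $y$, to the $2^l$ dyadic subintervals of level $l$ in $[u,u+\ell_0]$. Summing over the levels gives
\[
\PP\Big(\max_{0\le\ell\le\ell_0}|X_{u+\ell}-X_u|\ge Cy/\zeta\Big)\le Ce^{-by},
\]
which extends to all $y>0$ after enlarging the constants. Take $y$ to be a small multiple of $\zeta^3L$. Combining this with \eqref{E.D3} at the at most $5\zeta^3L$ multiples $u$ of $\ell_0$ in $[0,2L]$ proves \eqref{E.D2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Full}]
Write $G_k^Y$ for the passage times of $Y\in\{W,\tilde W\}$, and let $x\ge5k$. We show that, with probability at least $1-Ce^{-bx}$,
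\begin{equation}\label{E.FullG}
|G_k^W(m,n)-G_k^{\tilde W}(m,n)|\le Cx/\delta\quad\text{whenever }n\ge Cx\delta^{-3}\text{ and }1\le m\le(1-\delta)n.
\end{equation}
The theorem follows by applying this for $k$ and $k-1$ and rescaling $x$.

Apply Proposition \ref{P.Bar} with $\nu=1/2$ and $\epsilon=\epsilon_*\delta$. Then $b\delta\le\zeta_a\le C\epsilon_*\delta$, and we may take $\epsilon_*$ so small that $\zeta_a\le1$. Let $\Xi_a$ be the supremum in Lemma \ref{L.Diag} for $\zeta=\zeta_a$. We assume that (i)--(iii) hold, that all $\Xi_a\le Cx/\delta$, and that in both arrays all paths in $\ZZ_{\ge1}^2$ up to time $t_0$ weigh at most $Cx/\delta$. By Lemma \ref{L.Diag} and the argument for \eqref{E.Crude}, this event has the required probability.

For $p=(i,j)$ with $1\le i<j$, and for both arrays,
\begin{equation}\label{E.Up}
G_1^Y(p)\le\Bu_a(p)+\tilde w_p+\Xi_a.
\end{equation}
For $\tilde W$ this follows from \eqref{E.Pot}. For $W$, fold an optimal path into the octant, cut it at its last diagonal vertex, and apply \eqref{E.Pot} to the remainder.

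Let $(m,n)$ be as in \eqref{E.FullG} and $t=m+n$. If the constant there is large, (ii) gives
\[
\gamma_1(t-k)\ge\Big(\frac12-\frac\delta8\Big)t-k\ge\Big(\frac12-\frac\delta4\Big)t\ge m.
\]
Take the $\min(k,m)$ optimal paths $\pi_a$ for $G_k^Y(m,n)$, and discard their vertices before time $t_0$. Each $\pi_a$ ends weakly to the left of $\gamma_a$, so $\pi_a\vee\gamma_a$ ends on $\gamma_a$. By \eqref{E.Up}, (iii) and \eqref{E.Swap},
\[
Y(\pi_a\wedge\gamma_a)\ge Y(\pi_a)-Cx/\delta.
\]
The paths $\pi_a\wedge\gamma_a$ are disjoint and lie in $[1,m]\times[1,n]$. They stay strictly above the diagonal, where the two arrays agree. So $G_k^Y(m,n)$ exceeds the passage time of the other array by at most $Cx/\delta$, which proves \eqref{E.FullG}.
\end{proof}

\section{Weak convergence of the top and bottom curves}\label{S6}
In this final section we combine the couplings with known limits for i.i.d.\ and subcritical arrays.

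\subsection{Limits for the comparison models}\label{S6.1}
We use the following results, stated in the notation of Definition \ref{D.Scaling}.

\begin{proposition}\label{P.Known}
Let $\tilde\lambda_i$ be the curves of an i.i.d.\ $\Geo(q^2)$ array, and let $\lambda_i^{(a)}$ be those of a half-space array with parameter $a$.
\begin{enumerate}
\item[(1)] \cite[Theorem 1.1]{DNV23}. If $\kappa_N$ stays in a compact subset of $(0,\infty)$, then $[\tilde\lambda_i]^N_{\kappa_N}(s,1)\Rightarrow\mathcal A_i(s)-s^2$ in $C(\mathbb N\times\mathbb R)$.
\item[(2)] \cite[Theorem 1.7]{DV21}. For fixed $\kappa>0$, $[\tilde\lambda_1]^N_\kappa(s,t)\Rightarrow\mathcal L(0,0;s,t)$ uniformly on compact subsets of $\mathbb R\times(0,\infty)$.
\item[(3)] \cite[Theorem 1.5(a)]{DDY26}. For fixed $a\in[0,1)$, $[\lambda_i^{(a)}]^N_1(s,1)\Rightarrow\mathcal A_i^{\mathrm{hs};\infty}(s)-s^2$ in $C(\mathbb N\times[0,\infty))$.
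\item[(4)] \cite[Theorem 1.4]{DY25}, \cite[Theorem 1.13]{DSY26}. There is $\alpha_q>0$ such that, for fixed $\varpi\in\mathbb R$ and $a=1-\varpi\alpha_qN^{-1/3}$, the convergence in (3) holds with the half-space Airy line ensemble $\mathcal A^{\mathrm{hs};\varpi}$ in place of $\mathcal A^{\mathrm{hs};\infty}$. Moreover, $\mathcal A^{\mathrm{hs};\varpi}\Rightarrow\mathcal A^{\mathrm{hs};\infty}$ as $\varpi\to\infty$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{L.Pinned}
The convergence in (3) also holds for $a=a_N\in[0,1)$ with $N^{1/3}(1-a_N)\to\infty$.
\end{lemma}

\begin{proof}
By (4) we can let $\varpi_N\to\infty$ so slowly that $a_N'=1-\varpi_N\alpha_qN^{-1/3}\ge a_N$ and the convergence in (3) holds for $a_N'$. Couple the arrays with parameters $0\le a_N\le a_N'$ monotonically. For each $k$, the three rescaled sums of the top $k$ curves are then ordered. The two outer ones are jointly tight. Any subsequential limit of this pair is an ordered pair of continuous functions with the same law, so its two members are equal. The middle sum is squeezed between them.
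\end{proof}

\subsection{A random walk for the top curve}\label{S6.2}
Let $\bar S=S-g$ on the octant, and define
\[
V^M(j)=\bar S(m_M+j,M)-\bar S(m_M,M),\qquad 0\le j\le M-m_M.
\]
By Theorem \ref{T.Main}(a), $V^M$ is a random walk with centered $\Geo(cq)$ steps, which have variance $\sigma^2$. It is independent of the restriction of $\hat W$ to $[1,M]^2$. This one walk describes the top curve on all rows up to $M$.

\begin{lemma}\label{L.Walk}
Let $c\in(1,\bar c]$ and $M^{-1/3}\le1-\kappa_0$, and let $\mathcal C_M$ be the set of lattice points of $\mathcal C$ with $n\le M$. Then $\EE\max_{\mathcal C_M}\Delta_1\le CM^{1/3}$, and for each $(m,n)\in\mathcal C_M$,
\[
\EE\big|(\lambda_1-g)(m,n)-V^M(\lfloor m-\kappa_0n\rfloor)\big|\le CM^{1/3}.
\]
\end{lemma}

\begin{proof}
The first bound is Theorem \ref{T.Main}(b) with $\delta=M^{-1/3}$. We next show that
\begin{equation}\label{E.Char}
\EE|\bar S(i,j)|\le CM^{1/3}\qquad\text{if }0\le i\le j\le M\text{ and }|i-\kappa_0j|\le2.
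\end{equation}
At a cost of $C$ we may assume that $i=\lceil\kappa_0j\rceil$. Let $\zeta=\log c$, and let $\theta$ be a small multiple of $M^{-1/3}$. In the octant $\lambda_1\le T_{\zeta,\zeta+\theta}$. Lemma \ref{L.Rains} and \eqref{E.Mu} give $\EE e^{\theta(\lambda_1-g)(i,j)}\le C$. Since $\bar S=\lambda_1-g+\Delta_1$, we get $\EE\,\bar S(i,j)_+\le CM^{1/3}$. As $\bar S(i,j)$ has mean zero, \eqref{E.Char} follows.

Given $(m,n)\in\mathcal C_M$, put $u=\lfloor(m-\kappa_0n)/(1-\kappa_0)\rfloor$ and $m'=m_M+\lfloor m-\kappa_0n\rfloor$. Then $0\le u\le m\le m'\le M$, and
\[
\bar S(m,n)-V^M(m'-m_M)=[\bar S(m,n)-\bar S(u,u)]-[\bar S(m',M)-\bar S(u,u)]+\bar S(m_M,M).
\]
The points $(m-u,n-u)$, $(m'-u,M-u)$ and $(m_M,M)$ all satisfy the condition in \eqref{E.Char}. By \eqref{E.Shift}, each of the three terms has $L^1$ norm at most $CM^{1/3}$. Subtracting $\Delta_1(m,n)$ finishes the proof.
\end{proof}

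\subsection{Proofs of Theorems \ref{T.Row} and \ref{T.Field}}\label{S6.3}
We prove the two theorems together. It suffices to treat finitely many curves and compact sets of arguments. Choose an integer $A$ such that all lattice points involved lie in $[0,M]^2$ with $M=AN$, for all large $N$. Complete $(\hat w_{i,j}:1\le i<j)$ to an i.i.d.\ array $\tilde W$ using fresh variables.

\step1 We start with the bottom curves. In the setting of Theorem \ref{T.Row}(a), put
\[
\delta_N=\tfrac12\kappa_0^2\operatorname{dist}(\kappa_N,\{\kappa_0,1,\kappa_0^{-1}\}),\qquad x_N=(\delta_NN^{1/3})^{1/2}\to\infty.
\]
For large $N$, each relevant point, transposed if $\kappa_N>1$, satisfies $\kappa_0+\delta_N\le m/n\le1-\delta_N$ and $n\ge x_N\delta_N^{-3}$. Apply Theorem \ref{T.Main}(b) to $W$ and Theorem \ref{T.Full} to $\hat W$. With probability tending to one, at all these points
\[
|\lambda_{i+1}-\tilde\lambda_i|\le2x_N/\delta_N=o(N^{1/3}).
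\]
The law of $\tilde W$ is invariant under transposition, so Proposition \ref{P.Known}(1) gives the stated limit. The same estimate and Proposition \ref{P.Known}(2) give the second limit in Theorem \ref{T.Field}.

For Theorem \ref{T.Row}(b), apply Theorem \ref{T.Main}(b) with $\delta=(1-\kappa_0)/2$. It shows that $\lambda_{i+1}-\hat\lambda_i=o(N^{1/3})$ in probability, uniformly over the relevant points. Lemma \ref{L.Pinned} with $a_N=1/c_N$ gives the limit.

In every case, the rescaled bottom curves differ by $o(1)$ in probability from processes that are independent of $V^M$.

\step2 We next find the finite-dimensional limits of the top curve. The hypothesis on $c_N$ gives $N^{1/3}=o((N-m_N)^{1/2})$. By Lemma \ref{L.Walk}, at fixed arguments and up to errors tending to zero in probability,
\[
\mathcal U^N(s)\approx\frac{V^M(\lfloor s(N-m_N)\rfloor)}{\sigma(N-m_N)^{1/2}},\qquad
\frac{(\lambda_1-g)(sN,tN)}{\sigma N^{1/2}}\approx\frac{V^M(\lfloor(s-\kappa_0t)N\rfloor)}{\sigma N^{1/2}}.
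\]
The steps of $V^M$ have uniformly bounded moments, and $\sigma$ is bounded away from zero. By the central limit theorem, the right sides converge in the finite-dimensional sense to $B(s)$ and $B(s-\kappa_0t)$. By Step 1, this convergence is joint with that of the bottom curves, and the limits are independent.

\step3 It remains to prove tightness for the top curve. For $0\le j\le N-m_N$,
\[
(\lambda_1-g)(m_N+j,N)=V^N(j)+\bar S(m_N,N)-\Delta_1(m_N+j,N).
\]
By Lemma \ref{L.Walk} and \eqref{E.Char}, the maximum over $j$ of the last two terms is $O(N^{1/3})$ in $L^1$. Donsker's theorem for $V^N$ shows that $\mathcal U^N$ is tight in $C([0,1])$.

In Theorem \ref{T.Field}, Lemma \ref{L.Walk} likewise allows us to replace $\lambda_1-g$ by $\bar S$, uniformly on $\mathcal C_M$. Any two points $p,p'$ of the octant are joined within it by one horizontal and one vertical segment, each of length at most $|p-p'|$. Along each segment $\bar S$ is a centered random walk, by Lemma \ref{L.Burke}. Hence
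\[
\EE|\bar S(p)-\bar S(p')|^6\le C|p-p'|^3.
\]
By the Kolmogorov--Chentsov criterion, the piecewise linear interpolations of $N^{-1/2}\bar S(N\,\cdot)$ are tight on $\{0\le s\le t\le A\}$. Together with Steps 1 and 2, this proves both theorems. \qed

\end{document}
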